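\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The Garsia-Haiman determinant as a matrix coefficient]{The Garsia-Haiman determinant as a matrix coefficient of a Cherednik algebra module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Garsia-Haiman determinant is a matrix coefficient of an irreducible Cherednik algebra module, and deduce a short proof of Griffeth's theorem that the $n!$ theorem is equivalent to a formula for the character of this module.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n!$ theorem} of Haiman \cite{Hai} says that for a partition $\lambda$ of $n$ with diagram $D$, the partial derivatives of all orders of
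$$\Delta_\lambda=\det\left(x_i^c y_i^r\right)_{1 \leq i \leq n,\ (c,r) \in D}$$
span a space of dimension $n!$. Garsia and Haiman \cite{GaHa} conjectured this in order to explain the Schur positivity of the modified Macdonald polynomial $\tilde{H}_\lambda$. Griffeth \cite{Gri2} proved that it is equivalent to each of three statements about an irreducible module $L(\lambda)$ for the rational Cherednik algebra, one of which expresses the character of $\gr L(\lambda)$ by $\tilde{H}_\lambda$. His recent proof \cite{Gri3} of the $n!$ theorem takes \cite{Gri2} as an input. Here we give a simpler proof of the equivalence, stated below as Theorem~\ref{main}. We work with one partition at a time and never use the $n!$ theorem.

The module $L(\lambda)$ has an invariant vector $v$ and an alternating linear functional $\eps$, each unique up to a scalar. By comparing exponents we show that, with a suitable normalization,
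$$\eps\left(f(x) g(y) v\right)=\left(f(\partial_x) g(\partial_y) \Delta_\lambda\right)(0)$$
for all polynomials $f$ and $g$. This formula bounds the dimension of the Garsia-Haiman module from above and, by Sylvester's rank inequality, from below. It replaces most of the apparatus of \cite{Gri2}. We do not need the Garsia-Procesi rings \cite{GaPr}, or the description of the Garsia-Haiman module in terms of them \cite{Hai2}. Nor do we need the spectrum of the Dunkl-Opdam operators, which \cite{Gri2} takes from the theory of generalized Jack polynomials \cite{Gri1}, or the automorphism exchanging $x$ and $y$, or the contravariant form.

From \cite{Gri2} we keep the idea of combining a surjection onto the Garsia-Haiman module with self-duality of $L(\lambda)$. We also keep, unchanged, the passage to and from Macdonald polynomials in \ref{easy}, which rests on Haiman's earlier paper \cite{Hai3}. The facts we quote about Cherednik algebras are due to Etingof and Ginzburg \cite{EtGi} and to Gordon \cite{Gor}. The degree count in \ref{weights} follows the proof of \cite[Theorem 5.6]{Gor}, and Lemma~\ref{rows} is an elementary substitute for the identification of $\CC[y]v$ with a Garsia-Procesi ring in \cite[6.7]{Gor} and \cite[2.10]{Gri2}.

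\section{Garsia-Haiman modules and a matrix coefficient of the restricted Cherednik algebra}

\subsection{} \label{classical} Fix a partition $\lambda=(\lambda_0 \geq \lambda_1 \geq \cdots)$ of $n$, with its parts indexed from $0$ and padded by zeros, and let $\lambda'$ be its transpose. Its diagram is $D=\{(c,r) \in \ZZ_{\geq 0}^2 \mid c<\lambda_r\}$. Put
$$n(\lambda)=\sum_{(c,r) \in D} r, \qquad n(\lambda')=\sum_{(c,r) \in D} c, \qquad m=n(\lambda)+n(\lambda').$$
A \emph{numbering} of $D$ is a list $(c_1,r_1),\dots,(c_n,r_n)$ of its elements. Its \emph{column group} consists of the $w \in S_n$ with $c_{w(i)}=c_i$ for all $i$.

We use the following classical facts. The irreducible $S_n$-module $S^\lambda$ is self-dual, satisfies $\sgn \otimes S^\lambda \cong S^{\lambda'}$, and is not killed by the antisymmetrizer of a column group. Let $C$ be the quotient of $\CC[x]=\CC[x_1,\dots,x_n]$ by the ideal generated by the symmetric polynomials without constant term. Then $S^\lambda$ first occurs in $C$ in degree $n(\lambda)$, and the top degree piece of $C$ is the sign representation.

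\subsection{} \label{GH} Let $P=\CC[x_1,\dots,x_n,y_1,\dots,y_n]$. We write its monomials as $x^a y^b$ with $a,b \in \ZZ_{\geq 0}^n$, and put $|a|=\sum a_i$. For $f \in P$ let $f(\partial)$ be the corresponding differential operator with constant coefficients, and set $\Phi(f)=(f(\partial) \Delta_\lambda)(0)$. The \emph{Garsia-Haiman module} \cite{GaHa} is $R_\lambda=P/J$, where
\begin{equation} \label{J}
J=\{f \mid f(\partial) \Delta_\lambda=0\}=\{f \mid \Phi(fg)=0 \ \hbox{for all $g \in P$}\}.
\end{equation}
(See \ref{compare} for the equivalent definition used in \cite{Gri2}.) The functional $\Phi$ kills homogeneous polynomials of degree other than $m$. So for $0 \leq l \leq m$, the degree $l$ piece $R_\lambda^l$ has dimension equal to the rank of the pairing
\begin{equation} \label{pairing}
(f,g) \mapsto \Phi(fg), \qquad \deg f \leq l, \quad \deg g \leq m-l.
\end{equation}
By the character of an $S_n$-module we mean its Frobenius characteristic, and $\omega$ is the involution corresponding to tensoring with $\sgn$. We quote two results on Macdonald polynomials, both older than the $n!$ theorem.

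\begin{theorem}[{\cite[Section 5 and Corollary 2.7]{Hai3}}] \label{quoted} \
\begin{itemize}
\item[(i)] If $\dim R_\lambda=n!$, then the character of $R_\lambda$ is $\tilde{H}_\lambda(q,t)$, where $q$ and $t$ record the degrees in $x$ and in $y$.
\item[(ii)] $\tilde{H}_\lambda(q,t)=q^{n(\lambda')} t^{n(\lambda)} \, \omega \tilde{H}_\lambda(q^{-1},t^{-1})$.
\end{itemize}
\end{theorem}

\subsection{} The rational Cherednik algebra $H$ is generated by $\CC[x]$, $\CC[y]$ and $\CC S_n$. Conjugation by $S_n$ permutes the $x_i$ and the $y_i$, and the remaining relations, in which $s_{ij}$ denotes a transposition, are
$$[y_i,x_j]=s_{ij} \quad (i \neq j), \qquad [y_i,x_i]=-\sum_{j \neq i} s_{ij}.$$
Setting to zero the symmetric polynomials in $x$ without constant term, and those in $y$, gives the \emph{restricted} algebra $\overline{H}$. Both algebras are graded by \emph{weight}, with $x_i$, $y_i$ and $w \in S_n$ of weights $1$, $-1$ and $0$.

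Let $f \mapsto \widehat{f}$ be the linear map $P \to H$ that sends each monomial $x^a y^b$ to the product $x^a y^b$, in this order. Let $W_l H$ be the span of the elements $\widehat{f} w$, or equivalently of the elements $w \widehat{f}$, with $w \in S_n$ and $\deg f \leq l$. By the relations this is an algebra filtration, and
\begin{equation} \label{reorder}
\widehat{f} \, \widehat{g}-\widehat{fg} \in W_{l-1} H \quad \hbox{if $\deg f+\deg g \leq l$.}
\end{equation}

\subsection{} \label{simples} We need two results on $\overline{H}$-modules. First, there is a unique irreducible $\overline{H}$-module $L=L(\lambda)$ containing a copy of $S^\lambda$ killed by all the $y_i$. It is the head of the graded \emph{baby Verma module} $M$, which is $C \otimes S^\lambda$ as a graded $S_n$-module, and the graded irreducible modules are the shifts of the pairwise non-isomorphic modules $L(\mu)$, for $\mu$ a partition of $n$ \cite[4.2 and Proposition 4.3]{Gor}. Second, each irreducible $\overline{H}$-module affords the regular representation of $S_n$ and is determined by its central character \cite[Theorem 1.7 and Corollary 1.14]{EtGi}.

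In particular $L$ has a non-zero invariant vector $v$, unique up to a scalar, and we normalize the grading by giving it weight $0$. Put $W_l L=(W_l H) v$. This is the span of the vectors $\widehat{f} v$ with $\deg f \leq l$. By \eqref{reorder}, $\gr L$ is a $P \rtimes S_n$-module generated over $P$ by the class of $v$, so that
$$\gr L=P/I$$
for a homogeneous ideal $I$. In the character of $\gr L$ we let $q$ record the filtration degree and $t$ the weight.

\begin{theorem}[Griffeth \cite{Gri2}] \label{main}
For each partition $\lambda$ of $n$, any one of these statements implies the other three:
\begin{itemize}
\item[(a)] $\dim R_\lambda=n!$;
\item[(b)] $\gr L \cong R_\lambda$ as $P \rtimes S_n$-modules;
\item[(c)] $\gr L$ has character $\tilde{H}_\lambda(qt,qt^{-1})$;
\item[(d)] $\dim \gr^i L=\dim \gr^{m-i} L$ for $0 \leq i \leq m$.
\end{itemize}
\end{theorem}

\subsection{} \label{easy} If (b) holds, then $\dim R_\lambda=n!$, and comparing annihilators gives $I=J$. So (c) follows from Theorem~\ref{quoted}(i). If (c) holds, then forgetting the weight leaves the character $\tilde{H}_\lambda(q,q)$, and (d) follows from Theorem~\ref{quoted}(ii). We prove that (a) implies (b) in \ref{upper}, and that (d) implies (a) in \ref{lower}.

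\subsection{} \label{weights} The module $M$ is indecomposable, so its composition factors have the same central character and are all shifts of $L$. Thus, as a graded $S_n$-module, $C \otimes S^\lambda$ is a direct sum of shifted copies of $L$. The lowest copy contains the lowest occurrence of each irreducible representation. The trivial representation occurs in $C \otimes S^\lambda$ in the degrees in which $S^\lambda$ occurs in $C$, and the sign representation in those in which $S^{\lambda'}$ does. Looking at the lowest and the highest copy of $L$, and using \ref{classical}, we find:
\begin{itemize}
\item the bottom weight space of $L$ is $S^\lambda$, and has weight $-n(\lambda)$;
\item the sign representation occurs in $L$ in weight $n(\lambda')-n(\lambda)$;
\item the top weight space of $L$ is $\sgn \otimes S^\lambda$.
\end{itemize}

\begin{lemma} \label{rows}
If $y^b v \neq 0$, then $D$ has a numbering with $b_i \leq r_i$ for all $i$.
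\end{lemma}
\begin{proof}
Increasing the $b_i$ as far as possible, we may assume that $u=y^b v$ is non-zero and killed by every $y_i$. Then $L=Hu=\CC[x] \, \CC S_n u$, so $u$ lies in the bottom weight space. Hence $|b|=n(\lambda)$, and the $S_n$-translates of $u$ span $S^\lambda$. It follows that for some numbering of $D$ the antisymmetrizer of the column group does not kill $u$. Since $s_{ij}$ fixes $u$ when $b_i=b_j$, the exponents $b_i$ in each column are distinct. A column of height $k$ therefore contributes at least $0+1+\dots+(k-1)$ to $|b|$. These bounds add up to $n(\lambda)$, so the exponents in such a column are exactly $0,1,\dots,k-1$. Renumbering within the columns gives $b_i=r_i$.
\end{proof}

\subsection{} Let $\eps$ be a non-zero linear functional on $L$ with $\eps \circ w=\sgn(w) \eps$ for all $w \in S_n$.

\begin{proposition} \label{formula}
After rescaling $\eps$, we have $\eps(\widehat{f} v)=\Phi(f)$ for all $f \in P$. In particular $\eps(W_{m-1} L)=0$.
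\end{proposition}
\begin{proof}
Suppose $\eps(x^a y^b v) \neq 0$. No transposition fixes $x^a y^b v$, so the $n$ points $(a_i,b_i)$ are distinct. Number $D$ as in Lemma~\ref{rows}. Then $\lambda_{b_i} \geq \lambda_{r_i}$, and the weight of the sign representation gives $|a|=n(\lambda')-n(\lambda)+|b| \leq n(\lambda')$. Therefore
$$\sum_{i=1}^n (a_i-\lambda_{b_i}) \leq \sum_{i=1}^n (c_i-\lambda_{r_i}).$$
The function $(c,r) \mapsto c-\lambda_r$ on $\ZZ_{\geq 0}^2$ is negative precisely on $D$, so its sum over any other set of $n$ points is strictly larger than its sum over $D$. Hence the points $(a_i,b_i)$ are those of $D$. In other words, $x^a y^b$ occurs in $\Delta_\lambda$.

The monomials of $\Delta_\lambda$ form a single $S_n$-orbit. The functionals $f \mapsto \eps(\widehat{f} v)$ and $\Phi$ are alternating and vanish on all other monomials, so they are proportional. The first is non-zero because the vectors $\widehat{f} v$ span $L$.
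\end{proof}

\subsection{} \label{upper} If $f \in I$ is homogeneous of degree $m$, then $\widehat{f} v \in W_{m-1} L$, and Proposition~\ref{formula} gives $\Phi(f)=0$. Thus $\Phi$ vanishes on the ideal $I$, and $I \subseteq J$ by \eqref{J}. We obtain a surjection of $P \rtimes S_n$-modules
\begin{equation} \label{surjection}
\gr L \twoheadrightarrow R_\lambda.
\end{equation}
As $\dim \gr L=n!$, this shows that (a) implies (b).

\subsection{} \label{dual} The relations of $H$ admit an anti-involution $\tau$ that fixes the $x_i$ and $y_i$ and sends $w$ to $\sgn(w) w^{-1}$. It preserves each $W_l H$, and the rule $h \xi=\xi \circ \tau(h)$ makes the dual space $L^*$ an irreducible $\overline{H}$-module. The functionals supported on the top weight space of $L$ are killed by the $y_i$, and by \ref{weights} they form a copy of $S^\lambda$. Hence $L \cong L^*$. The invariants of $L^*$ are spanned by $\eps$, so we may take the isomorphism to be $hv \mapsto \eps \circ \tau(h)$.

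Put $d_l=\dim W_l L$, with $d_{-1}=0$. The isomorphism has two consequences. First, the space $U_l=\{\eps \circ h \mid h \in W_l H\}$ has dimension $d_l$. Second, $x^a v=0$ for $|a|>n(\lambda')$, since then $\eps \circ x^a=0$ by \ref{weights}. As also $y^b v=0$ for $|b|>n(\lambda)$, the ideal $I$ contains every monomial of degree greater than $m$. That is, $d_m=n!$.

\subsection{} \label{lower} Let $0 \leq l \leq m$. The spaces $U_l$ and $W_{m-l} L$ consist of the elements $\eps \circ \widehat{f}$ and $\widehat{g} v$ with $\deg f \leq l$ and $\deg g \leq m-l$. By \eqref{reorder} and Proposition~\ref{formula} we have $\eps(\widehat{f} \, \widehat{g} v)=\Phi(fg)$, which is the pairing \eqref{pairing}. So the restriction map $U_l \to (W_{m-l} L)^*$ has rank $\dim R_\lambda^l$. Its kernel lies in the annihilator of $W_{m-l} L$ in $L^*$, whence
$$\dim R_\lambda^l \geq d_l-(n!-d_{m-l}).$$
If (d) holds, then $n!-d_{m-l}=d_m-d_{m-l}=d_{l-1}$, and summing over $l$ gives $\dim R_\lambda \geq d_m=n!$. The opposite inequality comes from \eqref{surjection}. Thus (d) implies (a), and Theorem~\ref{main} is proved. \qed

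\subsection{The two definitions of $R_\lambda$} \label{compare} In \cite{Gri2}, $R_\lambda$ is introduced as the unique bigraded Gorenstein quotient of $\CC[x]/I_{\lambda'} \otimes \CC[y]/I_\lambda$ containing the sign representation. Here $I_\lambda$ is the largest homogeneous $S_n$-stable ideal not containing the copy of $S^\lambda$ in degree $n(\lambda)$. The agreement with the original definition in \ref{GH} is standard \cite[Propositions 4.1.2 and 4.1.3]{Hai2}, but it can also be checked directly.

By \eqref{J}, $P/J$ is bigraded and Gorenstein with socle $\sgn$. It remains to see that $J$ contains $I_\lambda$ and $I_{\lambda'}$, and by symmetry it suffices to treat $I_\lambda$. If $I_\lambda \not\subseteq J$, then $\Phi(x^a g(y)) \neq 0$ for some $a$ and some homogeneous $g \in I_\lambda$. So $g$ has degree $n(\lambda)$, the stabilizer of $x^a$ is a column group, and antisymmetrizing $g$ over this group gives a non-zero element of $I_\lambda$. This element is divisible by the product of the Vandermonde determinants of the columns, and has the same degree. But that product generates the excluded copy of $S^\lambda$, a contradiction.

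\end{document}
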